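\documentclass[twoside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Energy conservation on overset grids]{Energy-conserving difference methods of arbitrary order on overset grids in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of coupling high-order difference schemes on overset grids in a way that is both conservative and provably energy stable is solved for symmetric hyperbolic systems in several space dimensions. Any number of fixed curvilinear grids is allowed, and the overlap may shrink in proportion to the mesh size. The mismatch between the grids is retained as an auxiliary field which stores energy, so that no dissipation is needed. The result is a summation-by-parts operator with a positive diagonal norm which reduces to central differencing away from the overlap and the boundary. For stencils of order $2p$ and an overlap of width $\delta$, the coupling contributes an error $\Oh(h^{2p}\delta^{-p-1/2})$. It is shown that no operator of this kind has a truncation error of smaller order in general.
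\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Overset grids have been used for more than forty years to bring the efficiency of structured difference schemes to complicated geometries \cite{Starius,CH90}. The domain is covered by several simple grids, which are generated independently and exchange data where they overlap. The weak point of the technique is stability. Interpolation between grids does not respect the energy balance of the differential equation, and the resulting growing modes are usually controlled by dissipation \cite{ABH}. It has been a long-standing problem to find a high-order coupling in more than one dimension which is conservative and satisfies a discrete energy estimate; see \cite{KNG,KWN,GLWN}.

The purpose of this paper is to construct such a coupling. Let $\Omega$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, or the flat torus, and consider
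\begin{equation}
\label{pde}
u_t+\sum_{k=1}^dA_k\partial_ku=0\quad\text{in }\Omega,
\qquad (A_n-G)u=0\quad\text{on }\partial\Omega .
\end{equation}
Here the $A_k$ are constant symmetric matrices, $n$ is the outward normal, $A_n=\sum_kn_kA_k$, and $G$ is a bounded matrix field with $G+G^T\ge0$. The choice $G=|A_n|$ gives the characteristic boundary condition, while a skew-symmetric $G$ describes a reflecting wall.

For $i=1,\dots,N$, let $X_i$ be a smooth embedding of a closed box $B_i\subset\R^d$ into physical space, with Jacobian $J>0$. The $i$th grid consists of the points $x_a=X_i(ha)$ with $a\in\Z^d$ and $ha\in B_i$. On the torus we also admit periodic Cartesian grids. The grids need not be aligned with each other or with $\partial\Omega$. The share of each grid is described by smooth functions $\chi_i\ge0$ with
\begin{equation}
\label{pou}
\sum_i\chi_i=1\ \text{ in }\Omega,\qquad
|\partial^\alpha\chi_i|\le C_\alpha\delta^{-|\alpha|},\qquad
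\supp\chi_i\subset X_i(B_i'),
\end{equation}
where $B_i'$ is a fixed closed box in the interior of $B_i$. The \emph{overlap zone} $\Gamma$ is the closure of the set of points of $\Omega$ at which no $\chi_i$ equals one. We assume that its $\delta$-neighborhood has volume $\Oh(\delta)$. Such functions are obtained, for example, by mollifying at the scale $\delta$ the indicator functions of a Lipschitz decomposition. Only the points of the $i$th grid which lie in $\Omega$ and within $\Oh(h)$ of $\supp\chi_i$ will carry unknowns. Thus holes may be cut in the grids, and $\delta$ is the width of the overlap.

On each grid we use central differences of order $2p$, $p\ge1$, in the coordinates $z=X_i^{-1}(x)$:
\[
D_ju(z)=\frac1h\sum_{|l|\le p}d_l\,u(z+lhe_j),\qquad d_{-l}=-d_l .
\]
For fixed $k$ we have $J\partial_k=b\cdot\nabla_z$, where the field $b^j=J\,\partial z_j/\partial x_k$ is divergence free. The derivative $\partial_ku(x_a)$ is approximated by $w_a^{-1}(Q_k^0u)_a$, with the usual split form
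\begin{equation}
\label{interior}
w_a=h^dJ(ha),\qquad
Q_k^0u=\frac{h^d}{2}\sum_{j=1}^d\big(b_h^jD_ju+D_j(b_h^ju)\big).
\end{equation}
The metric terms $b_h^j=b^j+\Oh(h^{2p})$ are specified in \eqref{metric}. The matrix $Q_k^0$ is skew-symmetric, so that a single grid conserves energy. The difficulty is to keep this property when there are several.

Conservative interpolation was studied in \cite{Berger,CH94}, without an energy estimate. Kopriva, Nordstr\"om and Gassner \cite{KNG} treated the continuous problem. They showed that the energy method fails for characteristic coupling in two dimensions, and restored a bound by penalty terms and an energy which weights the two solutions in the overlap. The discrete energy analyses known to us \cite{RHB,SPB,KWN,GLWN} are essentially one-dimensional. The closest is that of Glaubitz, Lampert, Winters and Nordstr\"om \cite{GLWN}, who obtain conservation and energy stability on fixed one-dimensional overset domains. Galerkin methods on overlapping meshes \cite{MB,HHL} are stable in any dimension, but have non-diagonal mass matrices and do not retain a given difference scheme. Hicken, Yan and Kaur \cite{HYK} construct summation-by-parts operators on point clouds, for which positive weights are sought by a numerical computation.

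Our starting point is the device of Fu and Shu \cite{FuShu}, who obtain an energy-conserving discontinuous Galerkin method by appending to the problem a second equation whose solution is zero. Ainsworth and Fu \cite{AF} explain that the approximation of this zero field acts as a store: it takes up the energy which an upwind flux would destroy, and later gives it back. On an overset grid such a field is available without additional unknowns, because the solution is represented more than once in $\Gamma$. We give each grid its own unknown $u_i$ and replace the equation in \eqref{pde} by
\begin{equation}
\label{aux}
\chi_i\Big(\partial_tu_i+\sum_kA_k\partial_ku_i\Big)
+\frac12\sum_{j,k}(\chi_j\partial_k\chi_i-\chi_i\partial_k\chi_j)A_k(u_i-u_j)=0 .
\end{equation}
This system is solved by $u_1=\dots=u_N=u$. Set $\bar u=\sum_i\chi_iu_i$ and $\phi_i=u_i-\bar u$. Multiplying \eqref{aux} by $u_i$, summing and integrating shows that every smooth solution on the torus satisfies
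\begin{equation}
\label{aux-e}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\sum_i\chi_i|u_i|^2\dd x
=\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(|\bar u|^2+\sum_i\chi_i|\phi_i|^2\Big)\dd x=0 .
\end{equation}
Interpolation overwrites the mismatch $\phi_i$ and a penalty damps it. We shall instead keep it, and reproduce \eqref{aux-e} exactly at the discrete level.

Section \ref{sec:ill} illustrates the formulation for two grids. The main results are stated in Section \ref{sec:main} and the construction is carried out in Section \ref{sec:sbp}. Section \ref{sec:conclude} collects some final comments.

\section{Illustration of the energy exchange between two grids}
\label{sec:ill}
Let $N=2$, $\chi_1=\chi$ and $\chi_2=1-\chi$, and write $\mathcal L=\partial_t+\sum_kA_k\partial_k$ and $A_\chi=\sum_kA_k\partial_k\chi$. Then \eqref{aux} reads
\[
\chi\,\mathcal Lu_1+\tfrac12A_\chi(u_1-u_2)=0,\qquad
(1-\chi)\,\mathcal Lu_2+\tfrac12A_\chi(u_1-u_2)=0 .
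\]
Where $0<\chi<1$, the substitution
\[
\bar u=\chi u_1+(1-\chi)u_2,\qquad \phi=\sqrt{\chi(1-\chi)}\,(u_1-u_2)
\]
turns this into the decoupled pair $\mathcal L\bar u=0$, $\mathcal L\phi=0$, with energy density $|\bar u|^2+|\phi|^2$. This is the enlarged system of \cite{FuShu,AF}, except that the auxiliary field lives only in the overlap and travels with the same speeds as $\bar u$. Once $u_1$ and $u_2$ are placed on different grids, the two equations no longer decouple, and energy passes between $\bar u$ and $\phi$.

A direct discretization of \eqref{aux} meets three obstacles.
\begin{enumerate}
\item The proof of \eqref{aux-e} uses the product rule, which central differences satisfy only up to terms of size $h^{2p}\partial^{2p+1}\chi\sim h^{2p}\delta^{-2p-1}$. These are unbounded when $\delta$ is proportional to $h$.
\item Restoring the energy identity by taking the skew-symmetric part of the operator spoils the preservation of constants, and with it conservation.
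\item The weight $\chi_i$ vanishes at the edge of the $i$th grid, so the energy does not control the unknowns there.
\end{enumerate}
The first two are removed in Section \ref{sec:one}, and the third in Section \ref{sec:weights}.

\section{Main results on stability and accuracy}
\label{sec:main}
We identify a matrix $Q$ with the bilinear form $Q(u,v)=v^TQu$, and a continuous function with its values at the nodes. Unless stated otherwise, constants depend only on $p$, the problem \eqref{pde}, the maps and boxes, and the constants in the assumptions on $\chi_i$ and $\Gamma$. They are independent of $h$ and $\delta$.

\subsection{The main results}
Let $\Nd$ be the disjoint union over $i$ of the points of the $i$th grid which lie in $\Omega$ and within $Lh$ of $\supp(\chi_i\one_\Omega)$. The constant $L$ is fixed in Section \ref{sec:notation}. Given weights $\omega_a$, we write $(u,v)_\omega=\sum_{a\in\Nd}\omega_au_a\cdot v_a$, with norm $\|\cdot\|_\omega$.

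\begin{theorem}
\label{thm:sbp}
There are constants $M,h_0,c,C>0$ such that, for $h\le h_0$ and $Mh\le\delta\le1$, there exist weights $\omega_a$, matrices $Q_1,\dots,Q_d$ on $\Nd$, and linear maps $\gamma_i$ from grid functions to functions on $\partial\Omega\cap\{\chi_i>0\}$, with the following properties.
\begin{enumerate}
\item[(i)] $ch^d\le\omega_a\le Ch^d$ and $|(Q_k)_{aa'}|\le Ch^{d-1}$, and $(Q_k)_{aa'}=0$ if $|x_a-x_{a'}|>Ch$. If $\dist(x_a,\Gamma\cup\partial\Omega)>Ch$, then $\omega_a$ and the $a$th row of $Q_k$ are those of \eqref{interior}.
\item[(ii)] $Q_k1=0$, $\gamma_i1=1$, and for all grid functions $u,v$,
\begin{equation}
\label{sbp}
Q_k(u,v)+Q_k(v,u)=\sum_i\int_{\partial\Omega}\chi_in_k\,\gamma_iu\,\gamma_iv\dd S .
\end{equation}
Moreover, $\int_{\partial\Omega}\chi_i|\gamma_iv|^2\dd S\le Ch^{-1}\|v\|_\omega^2$.
\item[(iii)] Let $u$ be the restriction to $\Omega$ of a function with $C^{4p+1}$ norm at most one. Then $|\gamma_iu-u|\le Ch^{4p}$, and $\tau_{k,a}=\omega_a^{-1}(Q_ku)_a-\partial_ku(x_a)$ satisfies
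\begin{equation}
\label{trunc}
|\tau_{k,a}|\le C
\begin{cases}
h^{p-1}&\text{within $Ch$ of }\partial\Omega,\\
h^{2p}\delta^{-p-1}&\text{at other nodes within $Ch$ of }\Gamma,\\
h^{2p}&\text{elsewhere.}
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The overset scheme for \eqref{pde} determines $U(t)$, with $U(0)=u(\cdot,0)$ at the nodes, from the requirement that
\begin{equation}
\label{scheme}
(U_t,v)_\omega+\sum_kQ_k(A_kU,v)
=\frac12\sum_i\int_{\partial\Omega}\chi_i\,(A_n-G)\gamma_iU\cdot\gamma_iv\dd S
\end{equation}
for all vector-valued grid functions $v$. Since the mass matrix is diagonal, this is an explicit sparse system $U_t=\mathcal A_hU$.

\begin{theorem}
\label{thm:scheme}
Under the assumptions of Theorem \ref{thm:sbp}, $\|\mathcal A_h\|_\omega\le C/h$, and the scheme \eqref{scheme} is energy stable and conservative:
\begin{subequations}
\begin{align}
\label{energy}
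\frac{\mathrm d}{\mathrm dt}\|U\|_\omega^2
&=-\sum_i\int_{\partial\Omega}\chi_i\,G\gamma_iU\cdot\gamma_iU\dd S\le0,\\
\label{mass}
\frac{\mathrm d}{\mathrm dt}\sum_a\omega_aU_a
&=-\frac12\sum_i\int_{\partial\Omega}\chi_i\,(A_n+G)\gamma_iU\dd S .
\end{align}
\end{subequations}
In particular, the energy is exactly conserved on the torus and for skew-symmetric $G$. If the solution of \eqref{pde} has, for each time in $[0,t]$, an extension with $C^{4p+1}$ norm at most $K$, then
\begin{equation}
\label{error}
\|U(t)-u(t)\|_\omega\le CKt\,\big(h^{2p}\delta^{-p-1/2}+h^{p-1/2}\big).
\end{equation}
The term $h^{p-1/2}$ is absent on the torus, or if $u$ vanishes within a sufficiently large multiple of $h$ from $\partial\Omega$.
\end{theorem}

The rates are collected in Table \ref{table1}. An overlap of fixed width costs no accuracy. An overlap of a fixed number of cells, or a boundary which cuts the grids, costs about half of the order, much as for the one-dimensional diagonal-norm closures of Kreiss and Scherer \cite{KS}. Since $p$ is arbitrary, every order of convergence can be attained in each case.

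\begin{table}[htbp]
\caption{\label{table1}Bounds for the scheme \eqref{scheme} with interior stencils of order $2p$.}
\centering
\begin{tabular}{llcc}
\toprule
Domain&Overlap&Largest truncation error&Error in $\|\cdot\|_\omega$\\
\midrule
torus&$\delta$ fixed&$h^{2p}$&$h^{2p}$\\
torus&$Mh\le\delta\le1$&$h^{2p}\delta^{-p-1}$&$h^{2p}\delta^{-p-1/2}$\\
torus&$\delta=Mh$&$h^{p-1}$&$h^{p-1/2}$\\
Lipschitz domain&$Mh\le\delta\le1$&$h^{p-1}$&$h^{p-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Explanation of the rates in Table \ref{table1}}
The dependence on $\delta$ comes from numerical dispersion. A discrete wave carries energy at the numerical group velocity, and this differs by $\Oh(h^{2p})$ from one grid to another. An energy-conserving coupling has to make up the difference inside the overlap. The following example shows that this cannot be done more accurately than in \eqref{trunc}.

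On $\R^2/\Z^2$ take the Cartesian grids of spacing $h$ and $2h$, with $1/(2h)\in\Z$, and let $s=x_1+2x_2$ modulo one. Let $\Gamma_\delta=\{\dist(s,\frac12\Z)\le\delta\}$. Outside $\Gamma_\delta$ we use the first grid for $0<s<\frac12$ and the second for $-\frac12<s<0$. Inside $\Gamma_\delta$ any points of the two grids may be used.

\begin{theorem}
\label{thm:lower}
There are a smooth function $u$ and $\delta_0>0$ with the following property. Let $h\le\delta\le\delta_0$. Let $0<\omega_a\le C_1h^2$ be any weights and $Q_1,Q_2$ any skew-symmetric matrices, such that the weights and rows at the nodes outside $\Gamma_\delta$ are given by \eqref{interior}. Then the truncation errors of $u$ satisfy
\[
\|\tau_1\|_\omega+\|\tau_2\|_\omega\ge c\,h^{2p}\delta^{-p-1/2},
\]
where $c>0$ depends only on $p$ and $C_1$.
\end{theorem}

\begin{proof}
Take $u=f(s)$, where $f$ is smooth, supported in $|s|<\frac14$, and equal to $s^p$ near zero. Then $\partial_ku=kf'(s)$, and skew-symmetry gives
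\[
0=Q_k(u,u)=k\,(f'(s),u)_\omega+(\tau_k,u)_\omega,\qquad k=1,2.
\]
Eliminating the first term, we find
\begin{equation}
\label{balance}
(\tfrac12\tau_2-\tau_1,u)_\omega=0 .
\end{equation}
Outside $\Gamma_\delta$, on the grid of spacing $rh$, we have
\[
\tau_k=c_p(rh)^{2p}k^{2p+1}f^{(2p+1)}(s)+\Oh(h^{2p+2}),
\]
where $c_p\ne0$ is the error constant of the central difference. Repeated integration by parts gives
\[
\int_{-1/2}^0ff^{(2p+1)}\dd s=-\int_0^{1/2}ff^{(2p+1)}\dd s=\tfrac12(-1)^p(p!)^2 .
\]
On comparing sums with integrals, the nodes outside $\Gamma_\delta$ are seen to contribute
\[
\tfrac12(-1)^pc_p(p!)^2(4^p-1)^2h^{2p}+\Oh(\delta h^{2p})
\]
to \eqref{balance}. For small $\delta_0$ this is at least a constant times $h^{2p}$ in modulus. The zone $\Gamma_\delta$ contains $\Oh(\delta h^{-2})$ nodes, at which $|u|\le\delta^p$. By the Cauchy--Schwarz inequality they contribute at most $C\delta^{p+1/2}(\|\tau_1\|_\omega+\|\tau_2\|_\omega)$ in modulus. The two contributions cancel, which gives the result.
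\end{proof}

\section{Energy analysis: the summation-by-parts operator}
\label{sec:sbp}
We now prove Theorems \ref{thm:sbp} and \ref{thm:scheme}. The direction $k$ is fixed and mostly suppressed. The weights and the maps $\gamma_i$ will not depend on it.

\subsection{Notation and preliminaries}
\label{sec:notation}
Until the end of Section \ref{sec:one} we work on one grid, in its own coordinates, which are denoted by $y$ or $z$. All functions are considered on a fixed box which contains $B_i'$ in its interior and lies in the interior of $B_i$. For small $h$, every stencil used below then stays in $B_i$. A function $u$ is called \emph{smooth} if it is bounded in $C^{4p+1}$ independently of $h$ and $\delta$.

The order conditions for $D_j$ state that $\sum_ld_ll=1$ and $\sum_ld_ll^m=0$ for $2\le m\le2p$. Hence
\begin{equation}
\label{order}
\sum_l l\,d_l\,\Phi(lh)=\Phi(0)+\Oh\big(h^{2p}\|\Phi\|_{C^{2p}}\big).
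\end{equation}
We have $D_j=K_j\,\partial/\partial z_j$, where $K_ju(z)=\sum_ld_l\int_0^lu(z+the_j)\dd t$. The metric terms are defined by
\begin{equation}
\label{metric}
b_h^j=\Big(\prod_{m\ne j}K_m\Big)b^j .
\end{equation}
By \eqref{order}, $b_h-b=\Oh(h^{2p})$ together with all its derivatives. Also
\[
\sum_jD_jb_h^j=K_1\cdots K_d\operatorname{div}b=0,
\]
which is the discrete metric identity of \cite{TL}. For $d=2$, \eqref{metric} amounts to differencing the map $X_i$; in general it is an analogue of the mimetic metric terms of \cite{BRKG}. In matrix form,
\[
(Q^0u)_a=h^{d-1}\sum_{j,l}d_l\,\beta^j_{a,l}\,u_{a+le_j},\qquad
\beta^j_{a,l}=\tfrac12\big(b_h^j(ha)+b_h^j(ha+lhe_j)\big).
\]
Thus $Q^0$ is skew-symmetric, $Q^01=0$, and for smooth $u$
\begin{equation}
\label{cons0}
(Q^0u)_a=w_a\partial_ku(x_a)+\Oh(h^{d+2p}).
\end{equation}

Fix $\psi\in C_c^\infty(\R^d)$ such that $\sum_aP(a)\psi(y-a)=P(y)$ for all polynomials $P$ of degree less than $4p$. Such a kernel is obtained in one variable by blending the Lagrange interpolants on $4p$ consecutive integers with a smooth translation-invariant partition of unity, and in $d$ variables by taking tensor products. Put
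\[
\psi_a(y)=\psi(y/h-a),\qquad Iu=\sum_au_a\psi_a .
\]
Integrating the identity $\sum_a(y-a)^\alpha\psi(y-a)=0$, $0<|\alpha|<4p$, over the unit cube shows that the corresponding moments of $\psi$ vanish. Likewise $\int\psi=1$. Taylor's theorem now gives
\begin{subequations}
\begin{align}
\label{interp}
\|Iu-u\|_{C^m}&\le Ch^{4p-m}\|u\|_{C^{4p}},&&0\le m\le4p,\\
\label{moment}
\int g(y)\,\psi(y/h-\xi)\dd y&=h^dg(h\xi)+\Oh\big(h^{d+2p}\|g\|_{C^{2p}}\big),&&\xi\in\R^d .
\end{align}
\end{subequations}
We take $L$ so large that, on every grid, the support of $\psi_a$ enlarged by $ph$ in each coordinate is mapped into the open ball of radius $Lh$ about $x_a$. Finally, $\one_a$ is the grid function equal to one at $a$ and to zero elsewhere.

\subsection{The energy flux on a single grid}
Let $\theta$ be a compactly supported function of bounded variation. Integrals against $\nabla\theta$ are understood as integrals with respect to this measure. Define
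\[
\theta_a=h^{-d}\int\theta\psi_a\dd y,\qquad B(u,v)=\sum_a\theta_av_a(Q^0u)_a .
\]
The form $B$ approximates $\int\theta v\,\partial_ku\dd x$. Its failure to satisfy the product rule is measured by the vector $\rho(y;u,v)$ with components
\begin{equation}
\label{rho}
\rho^j(y;u,v)=b^j(y)\,Iu(y)\,Iv(y)
-\sum_{a,l}d_l\,\beta^j_{a,l}\,v_au_{a+le_j}\int_0^l\psi(y/h-a-te_j)\dd t .
\end{equation}
This is the difference between the exact and the discrete energy flux. It is a bilinear form with bounded coefficients in the values of $u$ and $v$ at the nodes within $\Oh(h)$ of $y$. The substitution $(a,l)\mapsto(a+le_j,-l)$ shows that it is symmetric.

\begin{lemma}
\label{lem:flux}
For all grid functions $u,v$,
\begin{equation}
\label{product}
B(u,v)+B(v,u)=-\int(b\cdot\nabla\theta)\,Iu\,Iv+\int\nabla\theta\cdot\rho(y;u,v).
\end{equation}
If $u$ and $v$ are smooth, then
\begin{subequations}
\begin{align}
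\label{rho1}
\|\rho^j(\cdot\,;u,v)\|_{C^{p-1}}&\le Ch^{2p},\\
\label{rho2}
\Big|\int g(y)\,\rho^j(y;u,\one_a)\dd y\Big|&\le Ch^{d+2p}\|g\|_{C^{2p}} .
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Since $Q^0$ is skew-symmetric, the left side of \eqref{product} equals
\[
h^{d-1}\sum_{a,j,l}d_l\,\beta^j_{a,l}\,(\theta_a-\theta_{a+le_j})\,v_au_{a+le_j}.
\]
Integration by parts gives
\[
\theta_{a+le_j}-\theta_a=h^{1-d}\int\frac{\partial\theta}{\partial y_j}\int_0^l\psi(y/h-a-te_j)\dd t,
\]
and \eqref{product} follows.

For smooth $u,v$, the sum in \eqref{rho} is $\sum_ld_l\int_0^l(IF_l)(y-the_j)\dd t$, where
\[
F_l(z)=\tfrac12\big(b_h^j(z)+b_h^j(z+lhe_j)\big)\,v(z)\,u(z+lhe_j).
\]
By \eqref{interp}, dropping $I$ here and in the first term of \eqref{rho} causes an error $\Oh(h^{2p})$ in $C^{p-1}$. After the substitution $t=lr$, the sum becomes $\sum_lld_l\Phi(y,lh)$ with
\[
\Phi(y,\lambda)=\int_0^1\tfrac12\big(b_h^j(y_-)+b_h^j(y_+)\big)v(y_-)u(y_+)\dd r,
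\]
where $y_-=y-r\lambda e_j$ and $y_+=y_-+\lambda e_j$. Since $\Phi(y,0)=b_h^juv$, applying \eqref{order} to $\Phi$ and its $y$-derivatives proves \eqref{rho1}.

Now take $v=\one_a$ and integrate \eqref{rho} against $g$. By \eqref{interp} and \eqref{moment}, up to the error allowed in \eqref{rho2}, the first term gives $h^d(gb^ju)(ha)$ and the sum gives $h^d\sum_lld_l\widetilde\Phi(lh)$, where
\[
\widetilde\Phi(\lambda)=\tfrac12\big(b_h^j(ha)+b_h^j(ha+\lambda e_j)\big)\,u(ha+\lambda e_j)\int_0^1g(ha+r\lambda e_j)\dd r .
\]
Another application of \eqref{order} proves \eqref{rho2}.
\end{proof}

\subsection{An exact product rule}
\label{sec:one}
Let $\theta=\chi_i\one_\Omega$, written in the coordinates of the $i$th grid. In physical coordinates,
\begin{equation}
\label{dtheta}
\partial_k\theta=\one_\Omega\,\partial_k\chi_i\dd x-\chi_in_k\dd S .
\end{equation}
For $\delta\ge h$, the measure $|\nabla\theta|$ therefore gives mass $\Oh(h^{d-1})$ to any ball of radius $\Oh(h)$. We remove the last term of \eqref{product} by a correction which is small on smooth functions.

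\begin{lemma}
\label{lem:T}
There is a matrix $T$ with $T1=0$ and
\begin{equation}
\label{Tsym}
T(u,v)+T(v,u)=\int\nabla\theta\cdot\rho(y;u,v).
\end{equation}
Its entries are $\Oh(h^{d-1})$, and vanish unless both nodes lie within $Lh$ of a common point of $\supp\nabla\theta$. For smooth $u$ we have $|(Tu)_a|\le Ch^{d+p-1}$ at all nodes, and $|(Tu)_a|\le Ch^{d+2p}\delta^{-p-1}$ if $\dist(x_a,\partial\Omega)>Lh$.
\end{lemma}

\begin{proof}
For each $y$ we split a grid function into three parts, $u=u^0+u^1+u^2$, where
\[
u^0(z)=Iu(y),\qquad
u^1(z)=\sum_{1\le|\alpha|\le p-1}\frac{\partial^\alpha Iu(y)}{\alpha!}(z-y)^\alpha ,
\]
and $u^2$ is the remainder. Omitting the argument $y$ of $\rho$, we set
\begin{equation}
\label{zeta}
\zeta(y;u,v)=\rho\big(u^2,\,v^0+v^1+\tfrac12v^2\big)+\rho\big(u^1,\,v^0+\tfrac12v^1\big).
\end{equation}
Then $\zeta(y;1,v)=0$, and the symmetry of $\rho$ gives
\[
\zeta(y;u,v)+\zeta(y;v,u)=\rho(y;u,v)-F(y)\,Iu(y)\,Iv(y),\qquad F(y)=\rho(y;1,1).
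\]

We next dispose of the term containing $F$. By \eqref{rho1}, $F=\Oh(h^{2p})$. Taking $u=v=1$ and an arbitrary test function in place of $\theta$ in \eqref{product} shows that $\operatorname{div}F=0$. With the origin at the center of the box, put
\[
W^{jm}(y)=\int_0^1r^{d-2}\big(y_mF^j(ry)-y_jF^m(ry)\big)\dd r .
\]
Then $W$ is antisymmetric, $W=\Oh(h^{2p})$, and
\[
\sum_m\frac{\partial W^{jm}}{\partial y_m}=\int_0^1\frac{\mathrm d}{\mathrm dr}\big(r^{d-1}F^j(ry)\big)\dd r=F^j(y).
\]
On a periodic Cartesian grid $F=0$, and we take $W=0$. Define
\[
T(u,v)=\int\nabla\theta\cdot\Big(\zeta(y;u,v)-(W\nabla Iu)\,Iv\Big).
\]
For $f=Iu\,Iv$, the field $Ff+W\nabla f$ has components $\sum_m\partial(W^{jm}f)/\partial y_m$. It is divergence free, so its integral against $\nabla\theta$ vanishes. This proves \eqref{Tsym}, and clearly $T1=0$. At the nodes within $\Oh(h)$ of $y$, each of $u^0,u^1,u^2$ is bounded by a constant times the nearby values of $|u|$. The statements on the entries follow.

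Now let $u$ be smooth and $v=\one_a$. The term containing $W$ is at most $Ch^{2p}$ times the mass of $|\nabla\theta|$ on $\supp\psi_a$, which is within both of the stated bounds. For the other term we claim that
\begin{subequations}
\begin{align}
\label{z1}
|\zeta(y;u,\one_a)|&\le Ch^p,\\
\label{z2}
\Big|\int g(y)\,\zeta^j(y;u,\one_a)\dd y\Big|&\le Ch^{d+2p}\|g\|_{C^{2p}} .
\end{align}
\end{subequations}
By \eqref{interp}, $u^2=\Oh(h^p)$ at the nodes near $y$, so the first term of \eqref{zeta} is $\Oh(h^p)$. In the second term, $u^1$ is a polynomial with bounded coefficients and $v^0+\frac12v^1$ is a polynomial with coefficients $\Oh(h^{1-p})$. By \eqref{rho1} this term is $\Oh(h^{p+1})$. This proves \eqref{z1}.

For \eqref{z2} we rearrange \eqref{zeta} as
\[
\zeta=\tfrac12\rho(u^2,v)+\rho\big(u^1+\tfrac12u^2,v^0\big)+\tfrac12\rho\big(u^1+u^2,v^1\big).
\]
As functions of $(y,z)$, both $u^1$ and $u^2$ are finite sums of products $g_m(y)f_m(z)$. Here $f_m$ is $u$ or a monomial, and $g_m$ is bounded in $C^{2p}$ by \eqref{interp}. The first term is therefore covered by \eqref{rho2}. In the other two terms we insert the definitions of $v^0$ and $v^1$, with $Iv=\psi_a$, and expand the powers of $z-y$. Their contribution to the integral takes the form
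\[
\sum_{|\alpha|\le p-1}\int H_\alpha\,\partial^\alpha\psi_a\dd y,
\qquad \|H_\alpha\|_{C^{p-1}}\le Ch^{2p}\|g\|_{C^{2p}},
\]
where the bound comes from \eqref{rho1}. Integration by parts proves \eqref{z2}.

The bound $|(Tu)_a|\le Ch^{d+p-1}$ follows from \eqref{z1}. If $\dist(x_a,\partial\Omega)>Lh$, then $\theta$ equals $\chi_i$ or zero near the support of $\zeta(\cdot\,;u,\one_a)$. There we write $\partial\theta/\partial y_j$ as its Taylor polynomial of degree $p-1$ at $ha$, whose coefficients are $\Oh(\delta^{-p})$, plus a remainder $\Oh(h^p\delta^{-p-1})$. Applying \eqref{z2} to the polynomial and \eqref{z1} to the remainder, we obtain
\[
|(Tu)_a|\le Ch^{d+2p}\delta^{-p}+Ch^{d+2p}\delta^{-p-1}.\qedhere
\]
\end{proof}

\subsection{Coupling through the mismatch}
We now use all the grids, and write $I_i$, $T_i$ and $\mathsf B_i$ for the operators $I$, $T$ and $B$ of the $i$th grid with $\theta=\chi_i\one_\Omega$. They involve only nodes within $Lh$ of $\supp(\chi_i\one_\Omega)$. Let $\Nd^+$ be the set of all these nodes. It consists of $\Nd$ and of \emph{ghost} nodes, which lie outside $\Omega$. The coupling term in \eqref{aux} is discretized by
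\[
E(u,v)=\frac12\sum_{i,j}\int_\Omega g_{ij}\,(I_iu-I_ju)\,I_iv\dd x,\qquad
g_{ij}=\chi_j\partial_k\chi_i-\chi_i\partial_k\chi_j,
\]
and we put
\[
Q^+=\sum_i(\mathsf B_i-T_i)+E .
\]

\begin{lemma}
\label{lem:plus}
We have $Q^+1=0$ and
\begin{equation}
\label{sbp-plus}
Q^+(u,v)+Q^+(v,u)=\sum_i\int_{\partial\Omega}\chi_in_k\,I_iu\,I_iv\dd S .
\end{equation}
For smooth $u$, the quantity $h^{-d}\big((Q^+u)_a-w_a\theta_a\partial_ku(x_a)\big)$ obeys the bounds \eqref{trunc}. The entries of $Q^+$ are $\Oh(h^{d-1})$ and have range $\Oh(h)$. If $\dist(x_a,\Gamma\cup\partial\Omega)>2Lh$, then $\theta_a=1$ and the $a$th row of $Q^+$ is that of $Q^0$.
\end{lemma}

\begin{proof}
Each part of $Q^+$ annihilates constants. By \eqref{product}, \eqref{Tsym} and \eqref{dtheta}, the form $\mathsf B_i-T_i$ plus its transpose equals
\[
-\int_\Omega\partial_k\chi_i\,I_iu\,I_iv\dd x+\int_{\partial\Omega}\chi_in_k\,I_iu\,I_iv\dd S .
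\]
Since $g_{ij}=-g_{ji}$ and $\sum_jg_{ij}=\partial_k\chi_i$ in $\Omega$,
\[
E(u,v)+E(v,u)=\sum_i\int_\Omega\partial_k\chi_i\,I_iu\,I_iv\dd x .
\]
The volume terms cancel, which gives \eqref{sbp-plus}. For smooth $u$ the mismatch $I_iu-I_ju$ is $\Oh(h^{4p})$ on $\supp g_{ij}$, so that $(Eu)_a=\Oh(h^{d+4p-1})$. Together with \eqref{cons0} and Lemma \ref{lem:T}, this proves the accuracy statement. The bounds on the entries follow from the definitions.

Finally, let a node $a\in\Nd^+$ of the $i$th grid be farther than $2Lh$ from $\Gamma\cup\partial\Omega$. On the ball of radius $2Lh$ about $x_a$, the function $\chi_i\one_\Omega$ is identically zero or one. The first case is excluded by the definition of $\Nd^+$. Hence $\theta_a=1$, and the $a$th rows of $T_i$ and $E$ vanish.
\end{proof}

\subsection{Positive weights}
\label{sec:weights}
The weights $w_a\theta_a$ may be small or negative at the edge of a grid, and need not vanish at the ghost nodes. We shall move weight between nodes by means of \emph{null rules}, that is, functionals $\nu(f)=\sum_a\nu_af_a$ which vanish on the space $\mathbb P_{4p}$ of polynomials in $x$ of degree at most $4p$. The next lemma, a variant of the construction of difference matrices from quadrature rules in \cite{ChenShu}, shows that each such change can be matched by a skew-symmetric change of the operator.

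\begin{lemma}
\label{lem:null}
Let $\nu$ be a null rule, and let $\Pi$ be a linear map from grid functions to $\mathbb P_{2p}$ which reproduces $\mathbb P_{2p}$. Then
\[
S(u,v)=\nu\Big(v\,\partial_k\Pi u-u\,\partial_k\Pi v
+\tfrac12\big(\Pi u\,\partial_k\Pi v-\Pi v\,\partial_k\Pi u\big)\Big)
\]
is skew-symmetric, and $S(u,v)=\nu(v\,\partial_ku)$ for all $u\in\mathbb P_{2p}$ and all grid functions $v$.
\end{lemma}

\begin{proof}
Exchanging $u$ and $v$ changes the sign. If $u=\Pi u$, then
\[
S(u,v)=\nu(v\,\partial_ku)-\tfrac12\nu\big(\partial_k(u\,\Pi v)\big),
\]
and the last term vanishes because $u\,\Pi v\in\mathbb P_{4p}$.
\end{proof}

We divide $\Nd^+$ into three classes. A node $a$ of the $i$th grid is a \emph{boundary} node if $\dist(x_a,\partial\Omega)\le Lh$. This class contains all the ghost nodes. Any other node is a \emph{fringe} node if $\chi_i(x_a)<1/(2N)$, and a \emph{regular} node otherwise. At fringe and regular nodes $\supp\psi_a$ lies in $\Omega$, so that
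\begin{equation}
\label{theta-a}
\theta_a=\chi_i(x_a)+\Oh(h/\delta).
\end{equation}
The null rules are obtained by least squares, as in the positive quadrature rules of \cite{Wilson,Huybrechs}.

\begin{lemma}
\label{lem:donor}
There are constants $m_0$ and $C$ with the following property. Let $m\ge m_0$, and let $h$ and $h/\delta$ be sufficiently small, depending on $m$. Then every boundary or fringe node $a$ has a set $\mathcal D_a$ of regular nodes within distance $Cmh$, and a null rule
\[
\nu^a(f)=f_a-\sum_{a'\in\mathcal D_a}\lambda_{aa'}f_{a'},\qquad|\lambda_{aa'}|\le Cm^{-d}.
\]
The least squares projection $\Pi_a$ onto $\mathbb P_{2p}$ over $\mathcal D_a$ is well defined, and
\[
|\Pi_av|+h|\nabla\Pi_av|\le C\max_{\mathcal D_a}|v|
\]
at $x_a$ and at the nodes of $\mathcal D_a$.
\end{lemma}

\begin{proof}
Let $R=mh$ with $m>L$. Since $\Omega$ is a Lipschitz domain or the torus, for small $R$ there is a ball $B(x',2R)\subset\Omega$ with $|x'-x_a|\le\Lambda R$, where $\Lambda\ge1$ depends only on $\Omega$. Choose $j$ with $\chi_j(x')\ge1/N$, and let $\mathcal D_a$ consist of the nodes of the $j$th grid in $B(x',R)$. If $R/\delta$ is small, then $\chi_j\ge1/(2N)$ on this ball, so these nodes are regular.

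A polynomial $P\in\mathbb P_{4p}$ has at least half of its maximum modulus over $B(x',R)$ on some ball of radius $cR$ inside $B(x',R)$. For $m\ge m_0$, this smaller ball contains at least $c'm^d$ nodes of $\mathcal D_a$. By scaling and the equivalence of norms on $\mathbb P_{4p}$,
\begin{equation}
\label{norming}
\sup_{B(x',\Lambda R)}\big(|P|+R|\nabla P|\big)^2\le Cm^{-d}\sum_{a'\in\mathcal D_a}|P(x_{a'})|^2 .
\end{equation}
Let $\mathcal K$ be the reproducing kernel of $\mathbb P_{4p}$ for the inner product $m^{-d}\sum_{\mathcal D_a}P\widetilde P$. By \eqref{norming}, $|\mathcal K(x_a,x_{a'})|\le C$, and we take $\lambda_{aa'}=m^{-d}\mathcal K(x_a,x_{a'})$. The bound on $\Pi_a$ also follows from \eqref{norming}, since $\mathcal D_a$ has $\Oh(m^d)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sbp}]
Let $\varepsilon>0$. Put $\sigma_a=\varepsilon w_a$ at fringe nodes and $\sigma_a=w_a(\one_\Omega(x_a)-\theta_a)$ at boundary nodes. Define weights on $\Nd^+$ by
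\[
\sum_a\omega_af_a=\sum_aw_a\theta_af_a+\sum_{a\text{ not regular}}\sigma_a\nu^a(f)
\qquad\text{for all }f .
\]
Then $\omega_a=0$ at the ghost nodes and $\omega_a=w_a$ at the remaining boundary nodes. A given regular node belongs to $\mathcal D_a$ for at most $Cm^d$ fringe nodes $a$. Since $\partial\Omega$ is Lipschitz, it does so for at most $Cm^{d-1}$ boundary nodes. By \eqref{theta-a},
\[
\frac{\omega_a}{w_a}\ge
\begin{cases}
\dfrac1{2N}-C\Big(\varepsilon+\dfrac1m+\dfrac h\delta\Big)&\text{at regular nodes},\\[2ex]
\varepsilon-Ch/\delta&\text{at fringe nodes},
\end{cases}
\]
with $C$ independent of $\varepsilon$ and $m$. We fix $\varepsilon$ small and $m$ large, and then $M$ large and $h_0$ small. This gives $ch^d\le\omega_a\le Ch^d$ on $\Nd$.

Let $S_a$ be the form of Lemma \ref{lem:null} for $\nu^a$ and $\Pi_a$, and set
\[
\widehat Q=Q^++\sum_{a\text{ not regular}}\sigma_aS_a .
\]
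Each $S_a$ is skew-symmetric, annihilates constants, and has entries $\Oh(h^{-1})$ supported within $\Oh(h)$ of $x_a$. Replacing a smooth $u$ by its Taylor polynomial of degree $2p$ at $x_a$ gives
\[
S_a(u,v)=\nu^a(v\,\partial_ku)+\Oh(h^{2p})\max_{\mathcal D_a\cup\{a\}}|v| .
\]
Thus $\widehat Q1=0$, the identity \eqref{sbp-plus} holds for $\widehat Q$, and the residual
\[
r_a=h^{-d}\big((\widehat Qu)_a-\omega_a\partial_ku(x_a)\big)
\]
obeys the bounds \eqref{trunc} on $\Nd^+$.

It remains to eliminate the ghost nodes. Let $\mathcal E$ extend a grid function from $\Nd$ to $\Nd^+$ by $(\mathcal Ev)_a=\sum_{a'}\lambda_{aa'}v_{a'}$ at each ghost node $a$, and define
\[
Q_k(u,v)=\widehat Q(\mathcal Eu,\mathcal Ev),\qquad\gamma_iv=(I_i\mathcal Ev)|_{\partial\Omega}.
\]
Since $\mathcal E1=1$, the identities in (ii) hold. The value $\gamma_iv(x)$ is a bounded combination of nodal values within $\Oh(h)$ of $x$, which gives the trace inequality.

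For smooth $u$ we have $\mathcal Eu=u$ on $\Nd$ and $\mathcal Eu=u+\Oh(h^{4p+1})$ at the ghost nodes. Hence $\gamma_iu-u=\Oh(h^{4p})$. Because the ghost nodes have weight zero,
\[
(Q_ku)_a=\omega_a\partial_ku(x_a)+h^dr_a+h^d\sum_{a'\text{ ghost}}\lambda_{a'a}r_{a'}+\Oh(h^{d+4p}),
\]
where $\lambda_{a'a}=0$ unless $a\in\mathcal D_{a'}$. The sum has a bounded number of nonzero terms, and vanishes unless $x_a$ is within $\Oh(h)$ of $\partial\Omega$. This proves (iii).

By the last paragraph of the proof of Lemma \ref{lem:plus}, all nodes farther than $2Lh$ from $\Gamma\cup\partial\Omega$ are regular. The changes made in the present proof are therefore confined to an $\Oh(h)$ neighborhood of this set, and (i) follows.
\end{proof}

\subsection{Properties of the scheme}
\begin{proof}[Proof of Theorem \ref{thm:scheme}]
The bound on $\mathcal A_h$ follows from (i) and the trace inequality. By \eqref{sbp} and the symmetry of the $A_k$,
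\[
\sum_kQ_k(A_kU,U)=\frac12\sum_i\int_{\partial\Omega}\chi_i\,A_n\gamma_iU\cdot\gamma_iU\dd S .
\]
Taking $v=U$ in \eqref{scheme} therefore gives \eqref{energy}. Taking $v$ constant, and using \eqref{sbp} with $Q_k1=0$ and $\gamma_i1=1$, gives \eqref{mass}.

Since $(A_n-G)u=0$ on $\partial\Omega$, the error $e=U-u$ satisfies \eqref{scheme} with the additional right-hand side
\[
-\sum_k(A_k\tau_k,v)_\omega
+\frac12\sum_i\int_{\partial\Omega}\chi_i\,(A_n-G)(\gamma_iu-u)\cdot\gamma_iv\dd S .
\]
The nodes within $Ch$ of $\Gamma$ have total weight $\Oh(\delta)$, and those within $Ch$ of $\partial\Omega$ have total weight $\Oh(h)$. By \eqref{trunc},
\[
\|\tau_k\|_\omega\le CK\big(h^{2p}\delta^{-p-1/2}+h^{p-1/2}\big).
\]
The second term comes only from the nodes near $\partial\Omega$, and $\tau_{k,a}$ depends only on the values of $u$ within $Ch$ of $x_a$. The boundary integral is at most $CKh^{4p-1/2}\|v\|_\omega$. Taking $v=e$ and integrating in time proves \eqref{error} and the final assertion.
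\end{proof}

\begin{remark}[Nonlinear conservation laws]
Because the norm is diagonal, the flux differencing of \cite{Tadmor,FC} carries over to overset grids. Consider $u_t+\sum_k\partial_kf_k(u)=0$ on the torus, with entropy $\eta$, entropy variables $V=\eta'(u)$ and flux potentials $\Psi_k$. Let $f_k^*$ be smooth, symmetric and consistent two-point fluxes satisfying Tadmor's condition
\[
(V_a-V_{a'})\cdot f_k^*(U_a,U_{a'})=\Psi_k(U_a)-\Psi_k(U_{a'}).
\]
The scheme
\[
\omega_a\frac{\mathrm dU_a}{\mathrm dt}+2\sum_{k,a'}(Q_k)_{aa'}f_k^*(U_a,U_{a'})=0
\]
conserves $\sum_a\omega_aU_a$, since $Q_k$ is skew-symmetric. It also conserves entropy, since $Q_k1=0$ gives
\[
\frac{\mathrm d}{\mathrm dt}\sum_a\omega_a\eta(U_a)
=-\sum_{k,a,a'}(Q_k)_{aa'}\big(\Psi_k(U_a)-\Psi_k(U_{a'})\big)=0 .
\]
Its truncation error obeys \eqref{trunc}, as one sees by applying Theorem \ref{thm:sbp} to $x\mapsto2f_k^*(u(x_a),u(x))$, whose derivative at $x_a$ is that of $f_k(u)$.
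\end{remark}

\begin{remark}[Embedded boundaries]
For $N=1$, Theorem \ref{thm:sbp} provides summation-by-parts operators of every order on a Cartesian grid cut by an arbitrary Lipschitz boundary. The weights are bounded below by $ch^d$ however close the nodes come to $\partial\Omega$, so there is no small-cell restriction on the time step.
\end{remark}

\section{Conclusion}
\label{sec:conclude}
Treating the mismatch between overlapping grids as an auxiliary field, in the manner of \cite{FuShu,AF}, leads to explicit overset difference schemes of arbitrary order in several dimensions. The schemes are conservative, and their coupling neither creates nor destroys energy. An overlap of fixed width causes no loss of order. For a narrower overlap, the order of the truncation error is the best possible among diagonal-norm operators which leave the interior stencils unchanged.

The lower bound concerns the truncation error, and the actual error may converge faster for particular equations. The grids are fixed in time. We have not optimized the constant $M$ or the widths of the stencils in the overlap, and no computations are reported.

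\end{document}
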